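\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\vp}{\varepsilon}
\newcommand{\mxg}{M\rtimes_\alpha G}
\newcommand{\wspan}{\overline{\mathrm{span}}^{\,w^*}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\vt}{\,\overline{\otimes}\,}
\newcommand{\AP}{\emph{AP}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
{\LARGE BIMODULES FOR CROSSED PRODUCTS BEYOND THE APPROXIMATION PROPERTY\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Cameron and Smith showed that, for a properly outer action on a von Neumann algebra $M$ of a discrete group $G$ with the approximation property, every $w^*$-closed $M$-bimodule in $\mxg$ is closed in the Bures topology, and so is determined by a family of central projections. We prove this for a strictly larger class of groups, with no further restriction on $M$ or on the action. The class contains a finitely generated torsion-free group without the approximation property, so the converse of their theorem is false. As a consequence, the Spectral Theorem for Bimodules holds for Cartan masas in some II$_1$ factors that fail the weak$^*$ operator approximation property.
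\end{abstract}

\section{Introduction}\label{intro}

This paper is concerned with the problem of recovering a $w^*$-closed bimodule in a crossed product from the Fourier coefficients of its elements. We first review what is known.

The problem goes back to Muhly, Saito and Solel \cite{MSS}. Their Spectral Theorem for Bimodules states that each $w^*$-closed bimodule over a Cartan masa consists of all operators supported on some measurable subset of the associated equivalence relation. Aoi \cite{Aoi} found the proof to be incomplete, while Fulman \cite{Ful} established the amenable case. Cameron, Pitts and Zarikian \cite{CPZ} proved the statement for bimodules that are closed in the topology of Bures \cite{Bur}, called the $B$-topology below. They also showed that the original assertion holds for a given Cartan inclusion exactly when all of its $w^*$-closed bimodules are $B$-closed. This theory was carried over to Cartan triples in \cite{DFP}.

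Cameron and Smith treated the inclusions $M\subseteq\mxg$ arising from properly outer actions of discrete groups, first for factors \cite{CS1} and then in general \cite{CS}. By \cite[Theorem 2.4]{CS}, the $B$-closed $M$-bimodules are parametrized by the families $(z_g)_{g\in G}$ of central projections of $M$, and there are no other $w^*$-closed $M$-bimodules if $G$ has the approximation property (\AP) of Haagerup and Kraus \cite{HK}. To our knowledge, the \AP\ is the weakest condition on $G$ under which the last conclusion has been obtained. There is also good reason to suspect that it is necessary. Crann and Neufang \cite{CN} showed that the \AP\ is equivalent to a Fej\'er theorem for all crossed products. It is also equivalent to the statement that an element whose Fourier coefficients lie in an invariant $w^*$-closed subspace $V\subseteq M$ always belongs to $\wspan\{Vg:g\in G\}$; see \cite{HK,Suz,CN,And}, and \cite{CDK} for quantum groups.

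We show that the \AP\ is nevertheless not necessary for the bimodule theorem. Our main result, Theorem \ref{main}, proves that theorem for all von Neumann algebras and all properly outer actions of $G$ under the following hypothesis: $G$ has a normal subgroup $K$ such that $G/K$ has the \AP\ and each finitely generated subgroup of $K$ embeds in a group with a \emph{sparse square presentation} (Definition \ref{sparse}). The case $K=\{e\}$ is the theorem of Cameron and Smith. In Theorem \ref{example} we construct a finitely generated torsion-free group that satisfies this hypothesis and fails the \AP. Each of its free ergodic probability measure preserving actions gives a II$_1$ factor without the weak$^*$ operator approximation property in which the Spectral Theorem for Bimodules holds (Corollary \ref{STB}).

A group with a sparse square presentation acts freely on a CAT(0) square complex. The complex need not be locally finite, so the weak amenability theorems of \cite{GH,Miz} do not apply. Radial multipliers still reduce the problem to elements supported on a sphere, but the spheres are infinite, and in our example no net of finitely supported scalar multipliers can complete the approximation. We instead multiply the Fourier coefficients on the left by projections in $M$, chosen to suit the functional against which we are testing. These projections come from a tracial inequality for operators indexed by a graph of large girth.

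Section \ref{synsect} reformulates the problem and reduces it to semifinite algebras. Section \ref{squaresect} contains the geometry that we need, and Section \ref{girthsect} the tracial inequality. These are combined in Section \ref{mainsect} to prove the bimodule theorem, and Section \ref{exsect} gives the example.

Several of our tools are borrowed. The decomposition of functionals in Lemma \ref{functional} follows the operator-valued Haagerup inequality of Buchholz \cite{Buc} and the use of medians by Chatterji and Ruane \cite{CR}. The device of disproving the \AP\ by a Cauchy sequence of averages is that of Lafforgue and de la Salle \cite{LS}, and the idea of placing expanders in a group by random relations is due to Gromov \cite{Gro}.

\section{Synthesis of bimodules}\label{synsect}

All groups are discrete, and actions are not assumed to be outer unless this is stated. Let $N=\mxg$ and let $E:N\to M$ be the canonical conditional expectation. For $x\in N$ we write $x_g=E(xg^{-1})$ and $\hat x(g)=x_gg$, so that
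\begin{equation}\label{parseval}
\sum_{g\in G}\hat x(g)\hat x(g)^*=E(xx^*).
\end{equation}
The support of $x$ is $\{g:x_g\ne0\}$. The $B$-topology is given by the seminorms $\omega(E(x^*x))^{1/2}$ for normal states $\omega$ of $M$. It is weaker than the $\sigma$-strong topology, so $B$-closed subspaces are $w^*$-closed. The series $\sum_g\hat x(g)$ is $B$-convergent to $x$ \cite{Mer}.

If $N$ acts on $\Hil$, then the dual coaction gives a faithful normal representation $\delta$ of $N$ on $\ell^2(G,\Hil)$ in which $\delta(x)$ has the matrix $(\hat x(g^{-1}h))_{g,h\in G}$. We take $\Hil$ to have infinite multiplicity, and then each $u\in N_*$ has the form
\begin{equation}\label{vector}
u(x)=\langle\delta(x)\eta,\xi\rangle,\qquad \xi,\eta\in\ell^2(G,\Hil).
\end{equation}

The Herz--Schur multipliers $B_2(G)$ are the functions $\varphi$ for which $\varphi(g^{-1}h)=\langle v(h),w(g)\rangle$ with bounded Hilbert space valued functions $v$ and $w$. The norm is the infimum of $\|v\|_\infty\|w\|_\infty$. They form a translation invariant Banach algebra, which is the dual of the closed span $Q(G)\subseteq B_2(G)^*$ of the point evaluations. The group has the \AP\ if $1$ is in the $w^*$-closure of the finitely supported functions \cite{HK}.

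Schur multiplication of $\delta(x)$ by $\varphi(g^{-1}h)$ defines a normal map $m_\varphi:N\to N$ of norm at most $\|\varphi\|$, which multiplies $\hat x(g)$ by $\varphi(g)$. Approximating the vectors in \eqref{vector} by finitely supported ones shows that $\varphi\mapsto u(m_\varphi(x))$ lies in $Q(G)$. Thus
\begin{equation}\label{multconv}
w^*\text{-}\lim_i\varphi_i=1\quad\Longrightarrow\quad w^*\text{-}\lim_i m_{\varphi_i}(x)=x,\qquad x\in N.
\end{equation}
This applies in particular to bounded nets in $B_2(G)$ that converge pointwise to $1$.

\begin{defn}
For $x\in\mxg$, let $z(x_g)$ be the central support of $x_g$ in $M$ and put
\[
\X(x)=\wspan\{Mz(x_g)g:g\in G\}.
\]
We call $G$ \emph{synthetic} if $x\in\X(x)$ for every action of $G$ on a von Neumann algebra $M$ and every $x\in\mxg$.
\end{defn}

\begin{lem}\label{equiv}
The following conditions on a group $G$ are equivalent.
\begin{itemize}
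\item[(i)] $G$ is synthetic.
\item[(ii)] $x\in\X(x)$ whenever $G$ acts on a semifinite algebra $M$ and $x\in\mxg$.
\item[(iii)] For each properly outer action of $G$ on a von Neumann algebra $M$, every $w^*$-closed $M$-bimodule in $\mxg$ is $B$-closed.
\end{itemize}
\end{lem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $x\in N=\mxg$ with $M$ arbitrary. Choose a faithful normal semifinite weight $\phi$ on $M$, and let $\sigma_t$ be the modular group of $\phi\circ E$. It commutes with $E$, restricts to the modular group of $\phi$ on $M$, fixes the center of $M$, and satisfies $\sigma_t(g)\in Mg$ \cite[Theorem X.1.17]{Tak}. Hence it leaves $\X(x)$ invariant.

The core $\tilde N=N\rtimes_\sigma\mathbb R\subseteq N\vt B(L^2(\mathbb R))$ is generated by the operators
\[
(\pi(y)\zeta)(s)=\sigma_{-s}(y)\zeta(s),\qquad (\lambda_t\zeta)(s)=\zeta(s-t),
\]
and it contains the semifinite algebra $\tilde M=M\rtimes_\sigma\mathbb R$. Since $\sigma_t(g)\in Mg$, each $\pi(g)$ normalizes $\tilde M$. Also $E\otimes\mathrm{id}$ restricts to a faithful normal conditional expectation $\tilde N\to\tilde M$ that annihilates $\pi(g)$ for $g\ne e$. Thus $\tilde N=\tilde M\rtimes G$. The projections $\pi(z(x_g))$ are central in $\tilde M$, so (ii) gives
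\[
\pi(x)\in\wspan\{\lambda_t\pi(y):t\in\mathbb R,\ y\in\X(x)\}.
\]
For a unit vector $f\in L^2(\mathbb R)$, the slice map $\mathrm{id}\otimes\omega_f$ takes each of these spanning elements to $\int f(s)\overline{f(s+t)}\sigma_{-s}(y)\,ds\in\X(x)$. Therefore $\int|f(s)|^2\sigma_{-s}(x)\,ds\in\X(x)$, and shrinking the support of $f$ to $0$ proves (i).

Assume (i), and let $X$ be a $w^*$-closed bimodule for a properly outer action. By \cite[Lemma 2.2]{CS} there are central projections $z_g$ such that
\begin{equation}\label{sandwich}
\wspan\{Mz_gg:g\in G\}\subseteq X\subseteq\{x:x_g\in Mz_g\text{ for all }g\}.
\end{equation}
Condition (i) makes the three spaces equal. The last is $B$-closed because $\alpha_{g^{-1}}(x_g^*x_g)\leq E(x^*x)$, so (iii) holds.

Finally assume (iii), and let $\alpha$ be any action on $M$. Let $\beta$ be an outer action of $G$ on a II$_1$ factor $R$, for instance a Bernoulli shift with II$_1$ base. If $g\neq e$ and $v\in M\vt R$ satisfies $vy=(\alpha_g\otimes\beta_g)(y)v$ for all $y$, then the slices of $v$ in $R$ vanish by outerness of $\beta_g$, so $v=0$. Thus $\alpha\otimes\beta$ is properly outer. For $x\in\mxg$, the $w^*$-closed span of the spaces $(M\vt R)z(x_g)g$ is then $B$-closed, and so contains $x$. The trace of $R$ induces a normal conditional expectation of $(M\vt R)\rtimes G$ onto $\mxg$, and applying it gives $x\in\X(x)$.
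\end{proof}

\begin{lem}\label{perm}
\begin{itemize}
\item[(i)] Subgroups of synthetic groups are synthetic.
\item[(ii)] A group is synthetic if all of its finitely generated subgroups are.
\item[(iii)] If $K$ is a synthetic normal subgroup of $G$ and $G/K$ has the \AP, then $G$ is synthetic.
\end{itemize}
\end{lem}

\begin{proof}
Given an action $\alpha$ of a subgroup $H\subseteq G$ on $M$, let $G$ act by left translation on
\[
M_1=\{f\in\ell^\infty(G,M):f(gh)=\alpha_{h^{-1}}(f(g)),\ g\in G,\ h\in H\}.
\]
The projection $1_H$ is central in $M_1$. The corresponding corner of $M_1\rtimes G$ is $M\rtimes_\alpha H$, with the same Fourier coefficients and the same spaces $\X(x)$. This proves (i).

Now let $x\in\mxg$. If $H$ is a synthetic subgroup, then $m_{1_H}(x)\in M\rtimes_\alpha H$ lies in $\X(x)$. As $H$ ranges over the finitely generated subgroups, the functions $1_H$ have norm one and tend pointwise to $1$, so (ii) follows from \eqref{multconv}.

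In (iii) we have similarly $m_{1_{Kg}}(x)=m_{1_K}(xg^{-1})g\in\X(x)$ for each $g$. Composition with the quotient map is a contraction $B_2(G/K)\to B_2(G)$. It is $w^*$-continuous since its adjoint preserves point evaluations. Hence $1$ is a $w^*$-limit of linear combinations of the functions $1_{Kg}$, and \eqref{multconv} applies again.
\end{proof}

\section{Square presentations}\label{squaresect}

Consider a presentation of a group $G$ in which each relator has length four. The generators and their formal inverses will be called \emph{letters}. The \emph{link} $\Lambda$ is the graph on the letters to which each relator $s_1s_2s_3s_4$ contributes the four edges $\{s_i^{-1},s_{i+1}\}$, with indices modulo $4$. We speak of a \emph{square presentation} when $\Lambda$ has no loops, multiple edges or triangles.

\begin{defn}\label{sparse}
A square presentation is \emph{sparse} if each letter $s$ can be given a \emph{level} $\ell(s)=\ell(s^{-1})\in\{1,2,\ldots\}$ so that the following hold.
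\begin{itemize}
\item[(i)] There are finitely many letters of each level.
\item[(ii)] The levels of any two letters in a relator differ by at most one.
\item[(iii)] For some constants $C\geq1$ and $0\leq\kappa<4$, each letter $s$ has degree at most $C\ell(s)^\kappa$ in $\Lambda$.
\item[(iv)] The girth of $\Lambda_k$ tends to infinity with $k$. Here $\Lambda_k$ is the bipartite graph formed by the edges of $\Lambda$ that join level $k$ to level $k+1$, and a forest has infinite girth.
\end{itemize}
We write $\sigma\in\Lambda_k$ to mean that $\sigma$ is an edge of $\Lambda_k$.
\end{defn}

For the rest of this section $G$ has a square presentation. By Gromov's link condition \cite[Chapter II.5]{BH}, the universal cover of the presentation complex is a CAT(0) square complex. Its $1$-skeleton is the Cayley graph, and $G$ acts on it freely, so $G$ is torsion-free. The number of squares containing the edge $(g,gs)$ is the degree of $s$ in $\Lambda$. Let $d$ be the word metric, $|g|=d(e,g)$ and $S_n=\{g:|g|=n\}$, and let $[g,h]$ be the set of vertices on geodesics from $g$ to $h$.

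We use the following standard facts \cite{Sag,Che}, none of which requires local finiteness. The Cayley graph is simple and each of its $4$-cycles bounds a square. Each hyperplane has two sides, distinct edges at a vertex are dual to distinct hyperplanes, and no three hyperplanes cross pairwise. A geodesic from $g$ to $h$ crosses precisely the hyperplanes that separate $g$ from $h$, once each. Any three vertices have a unique \emph{median}, the point common to the three intervals between them, and it lies on the majority side of every hyperplane.

By Dilworth's theorem, the hyperplanes separating $g$ from $h$ can be partitioned into two nested chains, as in \cite{BCGNW}. A vertex of $[g,h]$ is determined by how many members of each chain separate it from $g$. Consequently
\begin{equation}\label{interval}
\#\{w\in[g,h]:d(g,w)=i\}\leq i+1.
\end{equation}

Let $I(g)$ be the set of letters $s$ with $|s^{-1}g|=|g|-1$. Equivalently, $s\in I(g)$ when the hyperplane dual to $(e,s)$ separates $e$ from $g$. If $s\ne t$ lie in $I(g)$, then the median of $s,t,g$ completes $s,e,t$ to a $4$-cycle, so $s$ and $t$ are adjacent in $\Lambda$. As $\Lambda$ has no triangles, $I(g)$ is a single vertex or an edge of $\Lambda$ for every $g\ne e$. Note that $I(p)\subseteq I(pq)$ when $|pq|=|p|+|q|$.

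The first lemma is a case of a theorem of Mizuta \cite{Miz}, and we include the short proof.

\begin{lem}\label{spheres}
The function $1_{S_n}$ lies in $B_2(G)$ and has norm at most $4(n+1)^2$.
\end{lem}

\begin{proof}
For $w\in G$ and a set $\sigma$ of letters, possibly empty, let $\chi_i(g;w,\sigma)$ be $1$ if $w\in[e,g]$, $d(w,g)=i$ and $\sigma\subseteq I(w^{-1}g)$, and $0$ otherwise. By \eqref{interval}, the square of the $\ell^2$-norm of $\chi_i(g;\cdot,\cdot)$ is at most $4(i+1)$. A vertex $w\in[e,g]\cap[e,h]$ is the median of $e,g,h$ exactly when $I(w^{-1}g)$ and $I(w^{-1}h)$ are disjoint. Hence
\[
1_{S_n}(g^{-1}h)=\sum_{i=0}^n\sum_{w,\sigma}(-1)^{\#\sigma}\chi_i(g;w,\sigma)\chi_{n-i}(h;w,\sigma),
\]
which gives the bound.
\end{proof}

\begin{lem}\label{strip}
\begin{itemize}
\item[(i)] Suppose that $|pq|=|p|+|q|$ and that $t$ is a letter outside $I(p)$. Then $t\in I(pq)$ if and only if there is $t'\in I(q)$ such that $(e,t)$ and $(p,pt')$ are dual to the same hyperplane.
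\item[(ii)] Suppose that the presentation is sparse, and fix $n,k\geq1$ and $q\in G$. There are at most
\begin{equation}\label{Jk}
J_k:=2\big(C(k+n+1)^\kappa\big)^n
\end{equation}
elements $p\ne e$ such that $|pq|=|p|+|q|=n$, $I(pq)\in\Lambda_k$ and $I(p)\ne I(pq)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W$ be the hyperplane dual to $(e,t)$. If $t'$ exists, then a geodesic from $e$ to $pq$ through $p$ and $pt'$ crosses $W$, so $t\in I(pq)$.

Conversely let $t\in I(pq)$, put $n=|pq|$, and take a geodesic $e=p_0,\ldots,p_i=p$. It does not cross $W$, so
\[
d(t,p_j)=j+1,\qquad d(t,pq)=n-1,\qquad d(p_j,pq)=n-j.
\]
The median $w_j$ of $t,p_j,pq$ is therefore adjacent to $p_j$ and at distance $j$ from $t$. By the majority rule, $W$ separates the $w_j$ from the $p_j$, and $d(w_j,w_{j+1})\leq1$. Thus $p_j,p_{j+1},w_{j+1},w_j$ is a $4$-cycle. We have found a strip of $|p|$ squares whose rungs $(p_j,w_j)$ lead from $(e,t)$ to $(p,pt')$, where $t'=p^{-1}w_i\in I(q)$. This proves (i).

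For $p$ as in (ii), take $t\in I(pq)\setminus I(p)$, translate this strip by $p^{-1}$, and read it backwards. It has $n-|q|$ squares, starts at one of at most two edges $(e,t')$ with $t'\in I(q)$, and ends at the oriented edge $(p^{-1},p^{-1}t)$, which determines $p$. Since $\ell(t)\leq k+1$, all rungs have level at most $k+n+1$. There are thus at most $C(k+n+1)^\kappa$ choices for each successive square.
\end{proof}

Now let $G$ act on $M$, and let $N=\mxg$ act diagonally on $\mathcal K=\ell^2(G,\Hil)$.

\begin{lem}\label{functional}
Let $u\in N_*$ and $n\geq1$. There are square summable families $(\xi_p)_{|p|\leq n}$ and $(\eta_q)_{|q|\leq n}$ in $\mathcal K$ such that, for all $y\in N$ supported in $S_n$,
\begin{equation}\label{uformula}
u(y)=\sum_{|p|\leq n}\langle T_p(y),\xi_p\rangle,\qquad\text{where}\quad T_p(y)=\sum_{|q|=n-|p|}\hat y(pq)\eta_q.
\end{equation}
Moreover, for any set $F$ of indices,
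\begin{equation}\label{submatrix}
\sum_{|p|\leq n}\Big\|\sum_{q\in F,\ |q|=n-|p|}\hat y(pq)\eta_q\Big\|^2\leq\|y\|^2\sum_{q\in F}\|\eta_q\|^2.
\end{equation}
\end{lem}

\begin{proof}
For each $i$, the matrix $(\hat y(pq))_{p\in S_i,\,q\in S_{n-i}}$ is a submatrix of an amplification of $\delta(y)$. This gives the convergence of the sums $T_p(y)$, and also \eqref{submatrix}, for any square summable family.

With $\xi$ and $\eta$ as in \eqref{vector}, put $\xi_p(w)=\xi(wp^{-1})$ if $w\in[e,wp^{-1}]$, and $\eta_q(w)=\eta(wq)$ if $w\in[e,wq]$. All other values are $0$. By \eqref{interval},
\[
\sum_{|p|\leq n}\|\xi_p\|^2\leq(n+1)^2\|\xi\|^2,\qquad \sum_{|q|\leq n}\|\eta_q\|^2\leq(n+1)^2\|\eta\|^2.
\]
Both sides of \eqref{uformula} are thus continuous in $\xi$ and $\eta$, and we may take these to be finitely supported. Set $g=wp^{-1}$ and $h=wq$. The right side is then the sum of the terms $\langle\hat y(g^{-1}h)\eta(h),\xi(g)\rangle$ over all triples $(g,h,w)$ with $w\in[e,g]\cap[e,h]$ and $d(g,w)+d(w,h)=n$. A term vanishes unless $d(g,h)=n$, and in that case the conditions say that $w$ is the median of $e,g,h$. Each such pair $(g,h)$ is counted once, so the sum is $u(y)$.
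\end{proof}

\section{Graphs of large girth}\label{girthsect}

If nonnegative numbers $h_s$ are placed at the vertices of a finite forest, then the sum of $\min(h_s,h_t)$ over the edges is at most $\sum_sh_s$. For a general graph of degree $\Delta$, a factor of order $\Delta$ is lost. The next lemma is an operator substitute for graphs of large girth in which the loss is about $\Delta^{1/2}$.

\begin{lem}\label{split}
Let $P$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $r\geq1$ be an integer, and let $\Gamma$ be a finite graph with degrees at most $\Delta$ and girth greater than $2r$. Suppose that $0<\vp\leq1$ and that $h_s\in P$ are positive operators, indexed by the vertices, with spectra in $\{0\}\cup[\vp,1]$ and $\sum_sh_s\leq1$. Then there are projections $a_{s,\sigma},a_{t,\sigma}\in P$ with sum $1$, one pair for each edge $\sigma=\{s,t\}$, such that
\[
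\sum_\sigma\sum_{s\in\sigma}\tau(a_{s,\sigma}h_s)\leq\Delta^{1/2}\vp^{-1/(2r)}\sum_s\tau(h_s).
\]
\end{lem}

\begin{proof}
Put $v_s=h_s^{1/2}$. Order each edge $\sigma=\{s,t\}$ arbitrarily, let $a_{t,\sigma}$ be the support of $(h_s-h_t)_+$, and let $a_{s,\sigma}=1-a_{t,\sigma}$. The Powers--St{\o}rmer inequality $\|v_s-v_t\|_2^2\leq\|h_s-h_t\|_1$ \cite{PS,Haa} gives
\[
\tau(a_{s,\sigma}h_s)+\tau(a_{t,\sigma}h_t)=\tfrac12\big(\tau(h_s)+\tau(h_t)-\|h_s-h_t\|_1\big)\leq\tau(v_sv_t).
\]
Regard $v=(v_s)$ as a vector in $\bigoplus_sL^2(P,\tau)$, and let $A$ be the adjacency matrix of $\Gamma$. Then $\|v\|^2=\sum_s\tau(h_s)$, and the sum to be estimated is at most $\frac12\langle Av,v\rangle$.

A closed walk of length $2r$ traces out a tree. It has $r$ steps that lead away from its starting point, and each of the other $r$ steps retraces the last uncancelled one. The diagonal entries of $A^{2r}$ are therefore at most $(4\Delta)^r$. Since $A^{2r}$ is positive semidefinite, the same is true of all its entries. The spectral hypothesis gives $v_s\leq\vp^{-1/2}h_s$, and so $\sum_sv_s\leq\vp^{-1/2}$. As $\tau(v_sv_t)\geq0$, we obtain
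\begin{align*}
\langle A^{2r}v,v\rangle&\leq(4\Delta)^r\,\tau\Big(\big(\textstyle\sum_sv_s\big)^2\Big)\\
&\leq(4\Delta)^r\vp^{-1/2}\sum_s\tau(v_s)\leq(4\Delta)^r\vp^{-1}\|v\|^2.
\end{align*}
H\"older's inequality for the spectral measure of $A$ at $v$ now gives $\langle Av,v\rangle\leq2\Delta^{1/2}\vp^{-1/(2r)}\|v\|^2$.
\end{proof}

\section{The bimodule theorem}\label{mainsect}

For semifinite algebras we will prove more than Lemma \ref{equiv} requires. The approximation takes place in the left module
\[
\Lm(x)=\wspan\{M\hat x(g):g\in G\}\subseteq\X(x).
\]
The method is to cut off the Fourier series of $x$ according to the levels of the letters in $I(g)$. This is ambiguous when $I(g)$ is an edge that straddles the cutoff, and Lemma \ref{split} decides which part of such a term to keep.

\begin{thm}\label{left}
Suppose that $G$ has a sparse square presentation and acts on a semifinite von Neumann algebra $M$. Then $x\in\Lm(x)$ for every $x\in\mxg$.
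\end{thm}

\begin{proof}
The word length is conditionally negative definite \cite{NR}, so $\varphi_t(g)=t^{|g|}$ is positive definite for $0<t<1$. By Lemma \ref{spheres}, $m_{\varphi_t}(x)=\sum_nt^nm_{1_{S_n}}(x)$ with convergence in norm, and these elements tend to $x$ as $t\to1$ by \eqref{multconv}. We may thus assume that $x$ is supported in some $S_n$, and we use induction on $n$. The case $n=0$ is trivial. Let $n\geq1$, and let $u$ be a normal functional that annihilates $\Lm(x)$. We must show that $u(x)=0$. Choose $\xi_p$ and $\eta_q$ by Lemma \ref{functional}.

\medskip
\noindent Step 1.\quad We pass to a finite corner of $M$. Let $D$ be the density of the functional $a\mapsto\sum_p\langle a\xi_p,\xi_p\rangle$ with respect to a faithful normal semifinite trace on $M$. The projections $c_j=1_{[1/j,j]}(D)$ have finite trace, and $\sum_p\|(1-c_j)\xi_p\|^2\to0$. Hence $u(c_jx)\to u(x)$, and it suffices to prove that $u(cx)=0$ for a fixed nonzero $c=c_j$.

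Since $\Lm(cx)\subseteq\Lm(x)$, we may replace $x$ by $cx$. We will only apply \eqref{uformula} to elements with $y=cy$, so we may also replace $\xi_p$ by $c\xi_p$. Let $P=cMc$, with normalized trace $\tau$, and from now on write $1$ for its unit. The operator $cD$ is bounded. After rescaling $x$, $u$ and the two families of vectors, we therefore have
\begin{equation}\label{normalize}
\|x\|\leq1,\qquad\sum_q\|\eta_q\|^2\leq1,\qquad\sum_p\langle a\xi_p,\xi_p\rangle\leq\tau(a),\quad a\in P^+.
\end{equation}
For each letter $s$, define $h_s\in P^+$ by
\[
\tau(h_sa)=\sum_{I(p)=\{s\}}\langle a\xi_p,\xi_p\rangle,\qquad a\in P.
\]
Then $\sum_sh_s\leq1$.

\medskip
\noindent Step 2.\quad We construct approximants in $\Lm(x)$. For a letter $s$, the set $\{g\in S_n:s\in I(g)\}=S_n\cap sS_{n-1}$ has its indicator in $B_2(G)$. Let $\sigma$ be a vertex or an edge of $\Lambda$. As $\Lambda$ is locally finite, $\{g\in S_n:I(g)=\sigma\}$ is a finite Boolean combination of such sets. The part of the Fourier series of $x$ on this set thus defines an element $x^\sigma\in\mxg$. If $s\in\sigma$, then $s^{-1}x^\sigma$ is supported in $S_{n-1}$, so the induction hypothesis gives
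\begin{equation}\label{pieces}
x^\sigma\in s\Lm(s^{-1}x^\sigma)=\Lm(x^\sigma)\subseteq\Lm(x).
\end{equation}

Let $k$ be large, and put $\vp_k=1/(kJ_k)$ with $J_k$ as in \eqref{Jk}. Let $f_s=1_{[\vp_k,1]}(h_s)$, where the dependence on $k$ is suppressed, and let
\[
\gamma_k=\sum_{\ell(s)\in\{k,k+1\}}\tau(h_s),\qquad\text{so that}\quad\sum_k\gamma_k\leq2.
\]
Choose integers $r_k\to\infty$ with $2r_k$ less than the girth of $\Lambda_k$, and apply Lemma \ref{split} to $\Lambda_k$ and the operators $f_sh_s$. Since $n$ is fixed, $\vp_k^{-1}$ grows polynomially in $k$, and the constant in that lemma is
\[
(C(k+1)^\kappa)^{1/2}\vp_k^{-1/(2r_k)}=k^{\kappa/2+o(1)}.
\]
As $\kappa<4$, for all large $k$ the resulting projections satisfy
\begin{equation}\label{cost}
\sum_{\sigma\in\Lambda_k}\sum_{s\in\sigma}\tau(a_{s,\sigma}f_sh_s)\leq k^2\gamma_k.
\end{equation}

For a vertex or edge $\sigma$, define a projection $b_k(\sigma)\in P$ by
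\[
b_k(\sigma)=\begin{cases}
1&\text{if all letters of $\sigma$ have level at most $k$,}\\
0&\text{if all letters of $\sigma$ have level greater than $k$,}\\
a_{t,\sigma}&\text{if $\sigma=\{s,t\}$ with $\ell(s)=k$ and $\ell(t)=k+1$.}
\end{cases}
\]
For $s\in\sigma$, the difference $b_k(\sigma)-b_k(\{s\})$ is $\pm a_{s,\sigma}$ if $\sigma\in\Lambda_k$, and is $0$ otherwise. The finite sum
\[
y_k=\sum_\sigma b_k(\sigma)x^\sigma
\]
lies in $\Lm(x)$ by \eqref{pieces}, so $u(y_k)=0$. Its Fourier terms are $\hat y_k(g)=b_k(I(g))\hat x(g)$ for $g\in S_n$.

\medskip
\noindent Step 3.\quad We isolate the contribution of $\Lambda_k$ to $u(x-y_k)$. If $|p|+|q|=n$ and $\hat x(pq)\ne0$, then $I(p)\subseteq I(pq)$. Comparing $b_k(I(pq))$ with $b_k(I(p))$ in \eqref{uformula}, we find that
\begin{align}
u(x)=u(x-y_k)={}&\sum_{|q|=n}\langle(1-b_k(I(q)))\hat x(q)\eta_q,\xi_e\rangle\notag\\
&+\sum_{p\ne e}\langle(1-b_k(I(p)))T_p(x),\xi_p\rangle+\rho_k,\label{three}
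\end{align}
where
\[
\rho_k=\sum_{(\sigma,s,p)\in\Omega_k}\pm\langle T_p(x^\sigma),a_{s,\sigma}\xi_p\rangle.
\]
Here $\Omega_k$ is the set of triples with $\sigma\in\Lambda_k$, $s\in\sigma$, $|p|\leq n$ and $I(p)=\{s\}$.

Each individual term of the two sums in \eqref{three} vanishes for large $k$. For any projection $a\in P$, \eqref{normalize} and the trace property give
\[
\|\hat x(q)^*a\xi_e\|^2\leq\tau(a\hat x(q)\hat x(q)^*a)\leq\tau(\hat x(q)\hat x(q)^*).
\]
The terms of the first sum are thus dominated by $\|\eta_q\|\,\tau(\hat x(q)\hat x(q)^*)^{1/2}$, which is summable by \eqref{parseval}. Those of the second are dominated by $\|T_p(x)\|\,\|\xi_p\|$, which is summable by \eqref{submatrix}. Both sums tend to $0$, and so
\begin{equation}\label{limit}
u(x)=\lim_{k\to\infty}\rho_k.
\end{equation}
We write $\rho_k=\rho_k'+\rho_k''$ according to the decomposition $\xi_p=f_s\xi_p+(1-f_s)\xi_p$.

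\medskip
\noindent Step 4.\quad We estimate $\rho_k'$. Put
\[
\beta_k=\sum_{(\sigma,s,p)\in\Omega_k}\|T_p(x^\sigma)\|^2.
\]
Suppose that $I(p)=\{s\}$ and that $\sigma=\{s,t\}$ is an edge. There is at most one letter $t'$ for which $(p,pt')$ and $(e,t)$ are dual to the same hyperplane. By Lemma \ref{strip} (i), $T_p(x^\sigma)=0$ if there is none, and otherwise
\[
T_p(x^\sigma)=\sum_{|q|=n-|p|,\ t'\in I(q)}\hat x(pq)\eta_q.
\]
For fixed $p$, the map $t\mapsto t'$ is injective. Applying \eqref{submatrix} to each of the sets $\{q:t'\in I(q)\}$, we obtain
\[
\sum_k\beta_k\leq\sum_{t'}\ \sum_{q:\,t'\in I(q)}\|\eta_q\|^2\leq2.
\]
Also $\sum_{I(p)=\{s\}}\|a_{s,\sigma}f_s\xi_p\|^2=\tau(a_{s,\sigma}f_sh_s)$. The Cauchy--Schwarz inequality and \eqref{cost} give
\begin{equation}\label{large}
|\rho_k'|\leq k(\beta_k\gamma_k)^{1/2}.
\end{equation}

\medskip
\noindent Step 5.\quad We estimate $\rho_k''$. Expanding $T_p(x^\sigma)$, we have
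\begin{equation}\label{expand}
|\rho_k''|\leq\sum\|\eta_q\|\,\|\hat x(pq)^*a_{s,\sigma}(1-f_s)\xi_p\|,
\end{equation}
where the sum is over $(\sigma,s,p)\in\Omega_k$ and those $q$ with $|pq|=|p|+|q|=n$ and $I(pq)=\sigma$. The pair $(p,q)$ determines $\sigma$ and $s$, so by Lemma \ref{strip} (ii) each $q$ occurs at most $J_k$ times. The squares of the first factors in \eqref{expand} therefore sum to at most $J_k$.

For the second factors, let $w_\sigma=\sum_{I(g)=\sigma}\hat x(g)\hat x(g)^*\in P$. Then $\sum_\sigma w_\sigma\leq1$ by \eqref{parseval}. For fixed $\sigma$ and $s$,
\begin{align*}
\sum_{p,q}\|\hat x(pq)^*a_{s,\sigma}(1-f_s)\xi_p\|^2&\leq\tau\big(h_s(1-f_s)\,a_{s,\sigma}w_\sigma a_{s,\sigma}\big)\\
&\leq\vp_k\tau(w_\sigma),
\end{align*}
because $h_s(1-f_s)\leq\vp_k$. The sum of these bounds over $\sigma$ and $s$ is at most $2\vp_k$, and so
\begin{equation}\label{small}
|\rho_k''|\leq(2J_k\vp_k)^{1/2}=(2/k)^{1/2}.
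\end{equation}

The series $\sum_k(\beta_k\gamma_k)^{1/2}$ converges while $\sum_k1/k$ diverges, so the right side of \eqref{large} tends to $0$ along a subsequence. It now follows from \eqref{limit} and \eqref{small} that $u(x)=0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $G$ be a discrete group with a normal subgroup $K$ such that $G/K$ has the \AP\ and each finitely generated subgroup of $K$ embeds in a group with a sparse square presentation. Then $G$ is synthetic. For every properly outer action of $G$ on a von Neumann algebra $M$, the following hold.
\begin{itemize}
\item[(i)] An $M$-bimodule in $\mxg$ is $w^*$-closed if and only if it is $B$-closed.
\item[(ii)] The families $(z_g)_{g\in G}$ of central projections of $M$ correspond bijectively to the $w^*$-closed $M$-bimodules, the bimodule of $(z_g)$ being
\[
\wspan\{Mz_gg:g\in G\}=\{x\in\mxg:x_g\in Mz_g\text{ for all }g\}.
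\]
\end{itemize}
\end{thm}

\begin{proof}
Groups with sparse square presentations are synthetic by Theorem \ref{left} and Lemma \ref{equiv}. Parts (i) and (ii) of Lemma \ref{perm} show that $K$ is synthetic, and part (iii) passes this to $G$. Statement (i) is then Lemma \ref{equiv}. The equality in (ii) holds because $G$ is synthetic. Every $w^*$-closed bimodule has this form by \eqref{sandwich}, and $Mz_g$ is recovered as the set of $g$-coefficients of its elements.
\end{proof}

\section{Groups without the approximation property}\label{exsect}

It remains to show that Theorem \ref{main} covers groups without the \AP. We will impose relations $ab=a'b'$ between generators of consecutive levels. There will be few enough of them for the presentation to be sparse, but enough to make a Herz--Schur multiplier have nearly the same average on the products $ab$ as on the products $a'b'$.

Let $A_k$ and $B_k$, $k\geq1$, be pairwise disjoint sets with $\#A_k=\#B_k=2^k$, and put $n_k=k^32^k$. At stage $k$, choose $n_k$ quadruples
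\[
(a_i,b_i,a_i',b_i')\in A_k\times B_k\times A_{k+1}\times B_{k+1},\qquad1\leq i\leq n_k,
\]
uniformly at random, all choices at all stages being independent. The edges $\{a_i,a_i'\}$ and $\{b_i,b_i'\}$ of stage $k$ form two bipartite multigraphs. Call a quadruple of stage $k$ \emph{bad} if either of the following occurs:
\begin{itemize}
\item[(a)] one of its halves $(a_i,b_i)$, $(a_i',b_i')$ is also a half of another chosen quadruple, of any stage;
\item[(b)] one of its two edges lies on a cycle of length at most $2\sqrt k$ in the multigraphs of stage $k$, where a double edge counts as a cycle of length two.
\end{itemize}

\begin{lem}\label{random}
Almost surely, the following hold at every sufficiently large stage $k$.
\begin{itemize}
\item[(i)] No symbol occurs in more than $2k^3$ quadruples of this stage.
\item[(ii)] For all functions $f:A_k\to\{\pm1\}$ and $h:B_k\to\{\pm1\}$,
\[
\Big|\frac1{n_k}\sum_if(a_i)h(b_i)-\frac1{4^k}\sum_{a\in A_k,\,b\in B_k}f(a)h(b)\Big|\leq4k^{-3/2}.
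\]
The same bound holds for the pairs $(a_i',b_i')$ and the uniform average over $A_{k+1}\times B_{k+1}$.
\item[(iii)] At most $2^k$ quadruples of this stage are bad.
\end{itemize}
\end{lem}

\begin{proof}
By the Borel--Cantelli lemma, it suffices to show that the probabilities of failure are summable over $k$.

The number $Z$ of occurrences of a given symbol is binomial with mean at most $k^3$. Hence $\mathbb E(2^Z)\leq\exp(k^3)$ and $\mathbb P(Z>2k^3)\leq\exp(k^3)4^{-k^3}$. There are $6\cdot2^k$ symbols to consider, which deals with (i).

By Hoeffding's inequality, each inequality in (ii) fails with probability at most $2\exp(-8n_kk^{-3})=2\exp(-8\cdot2^k)$. There are at most $2\cdot2^{4\cdot2^k}$ of them, which deals with (ii).

The expected number of quadruples of stage $k$ that satisfy (a) is at most
\[
n_k\big((n_{k-1}+n_k)4^{-k}+(n_k+n_{k+1})4^{-k-1}\big)=O(k^6).
\]
If $\{a_i,a_i'\}$ lies on a cycle of length $2j$, then there are distinct indices $i=i_1,\ldots,i_{2j}$ with $a'_{i_1}=a'_{i_2}$, $a_{i_2}=a_{i_3}$, \ldots, $a_{i_{2j}}=a_{i_1}$. These $2j$ events are independent, so the expected number of such sequences is at most $n_k^{2j}2^{-2kj}=k^{6j}$. The other multigraph is treated in the same way. Summing over $j\leq\sqrt k$, we see that the expected number of bad quadruples is at most $\exp(O(\sqrt k\log k))$. By Markov's inequality, (iii) fails with probability at most $2^{-k}\exp(O(\sqrt k\log k))$.
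\end{proof}

\begin{thm}\label{example}
There is a group with a sparse square presentation that has a finitely generated subgroup $H$ without the \AP. Thus $H$ is a finitely generated torsion-free group that fails the \AP\ and satisfies all the conclusions of Theorem \ref{main}.
\end{thm}

\begin{proof}
Fix an outcome for which the statements of Lemma \ref{random} hold for all $k\geq k_0$. Let $G$ have generators $\bigcup_{k\geq k_0}(A_k\cup B_k)$, with a relation $ab=a'b'$ for each quadruple $(a,b,a',b')$ of stage at least $k_0$ that is not bad. Such a relation contributes to $\Lambda$ the edges
\[
\{a,a'\},\qquad\{b^{-1},b'^{-1}\},\qquad\{a^{-1},b\},\qquad\{a'^{-1},b'\}.
\]
No edge is repeated, since the bad quadruples were removed. Each component of $\Lambda$ lies in $\bigcup_kA_k$, in $\bigcup_kB_k^{-1}$, or in one of the sets $A_k^{-1}\cup B_k$. In the first two cases the edges join consecutive levels, and in the third they join $A_k^{-1}$ to $B_k$. Hence $\Lambda$ is bipartite and we have a square presentation. Give level $k$ to the elements of $A_k\cup B_k$ and their inverses. Their degrees are at most $4k^3$, and $\Lambda_k$ has girth greater than $2\sqrt k$, so the presentation is sparse.

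For $k\geq k_0$, define $\mu_k\in Q(G)$ by
\[
\mu_k(\varphi)=4^{-k}\sum_{a\in A_k,\,b\in B_k}\varphi(ab).
\]
Grothendieck's inequality, whose real constant is less than $2$ (see \cite{Pis}), states that for a finite real matrix $(t_{ab})$ and vectors $v_b,w_a$ in the unit ball of a Hilbert space,
\[
\Big|\sum_{a,b}t_{ab}\langle v_b,w_a\rangle\Big|\leq2\max_{f,h}\Big|\sum_{a,b}t_{ab}f(a)h(b)\Big|,
\]
where $f$ and $h$ take the values $\pm1$. Complex Hilbert spaces are covered by rotating the sum and taking real parts. Each $\varphi\in B_2(G)$ has the form $\varphi(ab)=\langle v(b),w(a^{-1})\rangle$. For $\|\varphi\|\leq1$, Lemma \ref{random} (ii) therefore gives
\begin{align*}
\Big|\mu_k(\varphi)-\frac1{n_k}\sum_i\varphi(a_ib_i)\Big|&\leq8k^{-3/2},\\
\Big|\mu_{k+1}(\varphi)-\frac1{n_k}\sum_i\varphi(a_i'b_i')\Big|&\leq8k^{-3/2},
\end{align*}
with both sums over stage $k$. We have $a_ib_i=a_i'b_i'$ in $G$ for all but a proportion $k^{-3}$ of the indices. Consequently
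\[
\|\mu_k-\mu_{k+1}\|_{Q(G)}\leq16k^{-3/2}+2k^{-3},
\]
and $\mu_k$ converges to some $\mu\in Q(G)$ with $\mu(1)=1$. The generators are distinct elements of $G$, so $\mu_k(1_{\{g\}})\leq2^{-k}$ for every $g$. Thus $\mu$ annihilates the finitely supported functions.

The indicators of the finitely generated subgroups converge to $1$ in the $w^*$-topology, so one such subgroup $H$ has $\mu(1_H)\ne0$. Extension by zero is a $w^*$-continuous isometry of $B_2(H)$ into $B_2(G)$. If $H$ had the \AP, then $1_H$ would be a $w^*$-limit of finitely supported functions, forcing $\mu(1_H)=0$. Hence $H$ fails the \AP. It is torsion-free because $G$ is, and Theorem \ref{main} applies to it with $K=H$.
\end{proof}

We end by returning to Cartan masas. For a free action of a countable group on $(Y,\nu)$, the elements of the crossed product may be viewed as functions on the orbit equivalence relation, as in \cite{MSS}.

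\begin{cor}\label{STB}
Let $H$ be the group of Theorem \ref{example}, and consider any free ergodic measure preserving action of $H$ on a standard probability space $(Y,\nu)$, with orbit equivalence relation $\mathcal R$. The II$_1$ factor $N=L^\infty(Y,\nu)\rtimes H$ fails the weak$^*$ operator approximation property. Nevertheless, each $w^*$-closed $L^\infty(Y,\nu)$-bimodule in $N$ consists of all the elements supported on some measurable subset of $\mathcal R$.
\end{cor}

\begin{proof}
The weak$^*$ operator approximation property passes to ranges of normal conditional expectations, and $L(H)$ has it if and only if $H$ has the \AP\ \cite[Theorem 2.1]{HK}. Thus $N$ fails it.

Given a $w^*$-closed bimodule, let $z_g=1_{Y_g}$ be the projections from Theorem \ref{main} (ii). The conditions $x_g\in L^\infty(Y,\nu)z_g$ for $g\in H$ say exactly that $x$ is supported on $\{(y,g^{-1}y):g\in H,\ y\in Y_g\}$.
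\end{proof}

\begin{rem}
(i)\quad The coefficients from $M$ in Theorem \ref{left} cannot be replaced by scalars. Let $G$ be the group constructed in Theorem \ref{example}. Since it fails the \AP, \cite[Theorem 2.1]{HK} gives a $w^*$-closed subspace $V$ of some $B(\Hil)$ and an element $x\in B(\Hil)\vt L(G)$ whose Fourier coefficients lie in $V$, although $x\notin V\vt L(G)$. This element is not in the $w^*$-closed linear span of its own Fourier terms.

\noindent(ii)\quad By Lemma \ref{equiv}, the synthetic groups are exactly those for which the bimodule theorem holds for every properly outer action. We have shown that they properly include the groups with the \AP, but we have not found a group-theoretic description of the whole class. We also do not know whether the restriction $\kappa<4$ in Definition \ref{sparse} is needed.
\end{rem}

\end{document}
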